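\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A Barth theorem for tropical varieties: connectivity and Betti numbers}
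\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every projective tropical variety of dimension $m$ and codimension $k$ is $(\lfloor m/k\rfloor-1)$-connected. There is no hypothesis of smoothness, irreducibility or realisability. The range is optimal: for each $j$ between $\lfloor m/k\rfloor$ and $m$, some tropical variety of this dimension and codimension and of degree $d$ is homotopy equivalent to a wedge of $\binom{d-1}{j+1}$ spheres of dimension $j$. This determines the degrees in which a tropical variety of given dimension and codimension can have homology, which is the qualitative part of a problem of Bertrand, Brugall\'e and L\'opez de Medrano. We also answer their question about non-singular varieties, by constructing non-singular tropical cubic curves of every positive genus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

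\section*{Introduction}

Let $X$ be a tropical variety of dimension $m$ in the tropical projective space $\TP^n$, and write $k=n-m\geq 1$ for its codimension. The subject of this paper is the following question.
\begin{center}
\fbox{\parbox{0.92\linewidth}{\centering Given $m$ and $k$, in which degrees can $X$ have homology?}}
\end{center}
For $k=1$ the answer is classical. A hypersurface is dual to a subdivision of its Newton polytope, and one reads off that its reduced homology is concentrated in degree $m$ \cite{Mik04}. In higher codimension there is no such description.

Bertrand, Brugall\'e and L\'opez de Medrano \cite[Section 1.2]{BBL} define $B_j(m,k,d)$ to be the supremum of the Betti number $b_j(X)$ over all tropical varieties of dimension $m$ and degree $d$ in $\TP^{m+k}$, and pose the problem of estimating these numbers. They show that all of them are finite, and that $B_m(m,k,d)\geq k\binom{d-1}{m+1}$. For $k\geq 2$ and $0<j<m$, their results do not say whether $B_j(m,k,d)$ is zero.

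\subsection{Main results}
A space is \emph{$c$-connected} if it is non-empty and $\pi_j$ is trivial for $0\leq j\leq c$. Our first theorem says that small codimension forces high connectivity.

\begin{maintheorem}\label{thm:A}
Every tropical variety of dimension $m$ in $\TP^{m+k}$ is $(\lfloor m/k\rfloor-1)$-connected.
\end{maintheorem}

Thus $X$ is connected if $m\geq k$, simply connected if $m\geq 2k$, and so on. It is essential that $X$ is projective, as a union of parallel hyperplanes in $\R^n$ shows. Our second theorem says that there is no further restriction.

\begin{maintheorem}\label{thm:B}
Let $\lfloor m/k\rfloor\leq j\leq m$ and $d\geq 1$. There is a tropical variety of dimension $m$ and degree $d$ in $\TP^{m+k}$ which is homotopy equivalent to a wedge of $\binom{d-1}{j+1}$ spheres of dimension $j$.
\end{maintheorem}

For $1\leq j\leq m$, and with coefficients in any field, we obtain
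\[
B_j(m,k,d)=0\quad\text{if } j<\lfloor m/k\rfloor,
\qquad\qquad
B_j(m,k,d)\geq\binom{d-1}{j+1}\quad\text{if } j\geq\lfloor m/k\rfloor .
\]

\subsection{Large codimension}
The varieties with many cycles constructed in \cite{BBL} are singular once $k\geq2$. The authors ask whether the Betti numbers of \emph{non-singular} tropical varieties of given dimension and degree admit a bound independent of the codimension \cite[Remark 1.6]{BBL}, as they do in algebraic geometry. They do not.

\begin{maintheorem}\label{thm:C}
For every $n\geq 2$ there is a non-singular tropical curve of degree three in $\TP^n$ with first Betti number $n-1$.
\end{maintheorem}

\subsection{Structure of the paper}
To prove Theorem~\ref{thm:A} we thicken the cells of $X$ until they fill the ambient space. The homotopy type changes only when the thickenings of some cells first meet, at a point not yet covered by any other. If $s$ cells meet in this way, then a simplex of dimension $s-1$ is attached. By the balancing condition, this can only happen if the affine spans of the $s$ cells have no common point. When $sk\leq n$ the spans are expected to meet, but they can fail to do so, for example by being parallel. We deal with this by measuring distance with a weight which varies slowly from point to point.

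Section~\ref{sec:max} extracts what we need from the balancing condition. Section~\ref{sec:transverse} replaces $X$ by a set which is transverse to the boundary of $\TP^n$. Section~\ref{sec:nerve} describes how the topology changes under thickening, and Section~\ref{sec:conn} introduces the weight and proves Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:examples}, which can be read directly after Section~\ref{sec:conventions}.

\subsection{Connection to literature}
\begin{enumerate}[(i)]
\item \textbf{Subvarieties of small codimension.} Barth \cite{Barth} compared the cohomology of a submanifold of complex projective space with that of the ambient space. For singular and reducible subvarieties, a range governed by the ratio $n/k$ appears in work of Faltings \cite{Faltings} on local cohomology, of Diederich--Forn{\ae}ss \cite{DF} and Peternell \cite{Peternell} on $q$-convex functions, and of Lyubeznik \cite{Lyubeznik} on \'etale cohomological dimension. Theorem~\ref{thm:A} is the tropical counterpart of these results. Our proof does not use them.

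\item \textbf{Topology of tropical varieties.} Hacking \cite{Hacking} and Helm--Katz \cite{HK} constrain the homology of tropicalisations of algebraic varieties under smoothness hypotheses. Adiprasito--Bj\"orner \cite{AB} prove Lefschetz theorems for locally matroidal tropical varieties. Cartwright--Payne \cite{CP} treat connectedness for tropicalisations of irreducible varieties. Theorem~\ref{thm:A} assumes only the balancing condition.

\item \textbf{Bounds in terms of the degree.} Yu \cite{Yu} bounded the number of vertices of a tropical curve and conjectured a bound of Castelnuovo type. The conjecture was disproved in \cite{BBL} using singular curves. The curves of Theorem~\ref{thm:C} have the same genus as the cubics found there, and show that the conjecture also fails for non-singular curves.

\item \textbf{Methods.} The pairing of simplices in Section~\ref{sec:nerve} is the one familiar from the Morse theory of \v{C}ech complexes, see Bauer--Edelsbrunner \cite{BE}. The weight in Section~\ref{sec:conn} plays the part of positive curvature in Frankel's proof \cite{Frankel} that submanifolds of large dimension must meet. Tropical modifications are due to Mikhalkin \cite{Mik06}.
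\end{enumerate}

\subsection{Future work}
We do not determine the size of $B_j(m,k,d)$ in the range $\lfloor m/k\rfloor\leq j\leq m$, where we prove only a lower bound. For $0<j<m$ it would be interesting to know whether the order of growth in $d$ is exactly $d^{j+1}$, and whether $B_j(m,k,d)$ vanishes for $d\leq j+1$.

\section{The maximum principle}\label{sec:max}

This section fixes notation and records two consequences of the balancing condition.

\subsection{Conventions}\label{sec:conventions}
Polyhedra are closed and convex. For a polyhedron $\sigma$ we write $\aff\sigma$ for its affine span and $\dir\sigma$ for the linear space parallel to $\aff\sigma$. A \emph{tropical variety} in $\R^r$ is a non-empty, finite, pure dimensional polyhedral complex with rational slopes, equipped with positive integer weights $w_\sigma$ on its maximal cells which satisfy the balancing condition. This condition asks that for each cell $\tau$ of codimension one,
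\[
\sum_{\sigma\supset\tau}w_\sigma u_{\sigma/\tau}\in\dir\tau .
\]
Here $u_{\sigma/\tau}\in\Z^r\cap\dir\sigma$ points into $\sigma$ and generates this lattice modulo $\Z^r\cap\dir\tau$. We use the same letter for a tropical variety and for its support.

Write $\T=\R\cup\{-\infty\}$, write $e_0,\dots,e_n$ for the standard basis of $\R^{n+1}$, and set
\[
\one=e_0+\dots+e_n,\qquad H(x)=\max_j x_j .
\]
The space $\TP^n$ is the quotient of $\{x\in\T^{n+1}:H(x)\neq-\infty\}$ by $\R\one$. It has a stratum $\R^S/\R\one$ for each non-empty $S\subset\{0,\dots,n\}$, consisting of the points whose finite coordinates are those in $S$. As in \cite{BBL}, a \emph{tropical variety of dimension $m$ in $\TP^n$} is a non-empty finite union of closures of $m$-dimensional tropical varieties in strata. Its degree is defined by stable intersection with a tropical linear space of complementary dimension, and is additive when we take unions and add weights.

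We identify $\TP^n$ with the standard simplex by the map $x\mapsto (e^{x_j}/\sum_i e^{x_i})_j$. Tropical varieties then become compact semialgebraic sets. In particular they are neighbourhood retracts, and finitely many of them can be triangulated simultaneously.

We use the nerve theorem in the following form \cite[Theorem 10.6]{Bjorner}. Suppose that a triangulated space is covered by finitely many subcomplexes, all of whose non-empty intersections are contractible. Then the space is homotopy equivalent to the nerve of the cover.

\subsection{Linear functions}

\begin{definition}
A finite union $Z$ of polyhedra \emph{satisfies the maximum principle} if every linear function which has a local maximum on $Z$ at a point $p$ is constant on a neighbourhood of $p$ in $Z$.
\end{definition}

Such a function is then constant on every polyhedron which lies in $Z$ and contains $p$. The next lemma is well known.

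\begin{lemma}\label{lem:max}
A tropical variety in $\R^r$ satisfies the maximum principle.
\end{lemma}

\begin{proof}
The question is local, so we may take $Z$ to be a fan of positive dimension and $\ell$ a linear function with $\ell\leq0$ on $Z$. For a maximal cone $\sigma$, let $\theta_\sigma>0$ be the product of $w_\sigma$ and the covolume of $\Z^r\cap\dir\sigma$. Let $n_{\sigma/\tau}$ be the inward unit normal to $\sigma$ along a facet $\tau$. Projecting the balancing condition orthogonally to $\tau$ gives $\sum_{\sigma\supset\tau}\theta_\sigma n_{\sigma/\tau}=0$.

Apply the divergence theorem to the constant vector field $\nabla(\ell|_\sigma)$ on the intersection of $\sigma$ with the unit ball. Multiply by $\theta_\sigma$ and sum over $\sigma$. The terms from the facets cancel, leaving
\[
\sum_\sigma\theta_\sigma\int_{\sigma\cap S^{r-1}}\ell=0 .
\]
Since $\ell\leq 0$ on $Z$, it vanishes on $Z$.
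\end{proof}

\begin{lemma}\label{lem:closure}
The maximum principle is preserved by finite unions and by linear images.
\end{lemma}

\begin{proof}
This is clear for unions. Let $\rho$ be linear, and suppose that $\ell$ has a local maximum on $\rho(Z)$ at $y$. Then $\ell\circ\rho$ has a local maximum on $Z$ at every point over $y$. So it is constant on each polyhedron of $Z$ whose image contains $y$. These images cover a neighbourhood of $y$ in $\rho(Z)$.
\end{proof}

\subsection{Dimension of a projection}
The image of a tropical variety under a projection can have components of smaller dimension. The following lemma gives a condition which excludes this.

\begin{lemma}\label{lem:pure}
Let $M\subset\R^a\times\R^b$ be a tropical variety of dimension $i$, and let $\rho$ be the projection to $\R^b$. Assume that the coordinates of $\R^a$ are bounded above on each fibre of $\rho|_M$. Then $\rho(M)$ is a finite union of polyhedra of dimension $i$.
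\end{lemma}

\begin{proof}
Call $\dim\rho(\sigma)$ the \emph{rank} of a cell $\sigma$. If the lemma fails, then some open set $U\subset\R^b$ meets $\rho(M)$ and misses the image of every cell of rank $i$. Let $e<i$ be the largest rank of a cell whose image meets $U$. Choose $y\in U$ in the image of such a cell, and outside the images of all cells of rank less than $e$.

Choose a linear combination $\lambda$ of the coordinates of $\R^a$, with positive coefficients, which does not vanish identically on any non-zero space of the form $\dir\sigma\cap\ker\rho$. By hypothesis $\lambda$ attains a maximum on the fibre over $y$, say at $v$. Let $\tau$ be the cell containing $v$ in its relative interior. Every cell $\sigma\supset\tau$, including $\tau$ itself, has rank $e$. Hence $\rho(\dir\sigma)=\rho(\dir\tau)$. Choose a linear map $\iota\colon\R^b\to\dir\tau$ such that $\rho\iota$ is the identity on $\rho(\dir\tau)$.

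Let $u$ lie in the tangent cone of such a cell $\sigma$ at $v$. Then $u-\iota\rho u$ lies in this tangent cone and in $\ker\rho$, so $\lambda(u-\iota\rho u)\leq0$. Thus $\lambda\circ(1-\iota\rho)$ has a local maximum on $M$ at $v$. By Lemma~\ref{lem:max} it vanishes on $\dir\sigma$, and so $\lambda$ vanishes on $\dir\sigma\cap\ker\rho$. For $\sigma$ maximal this space has dimension $i-e>0$, which contradicts the choice of $\lambda$.
\end{proof}

\section{Transversality to the boundary}\label{sec:transverse}

A tropical variety can meet the boundary of $\TP^n$ in a complicated way, and taking the closure can change its homotopy type. In this section we remove the boundary from the problem.

\subsection{Transverse sets}

\begin{situation}\label{sit:transverse}
Let $Z\subset\R^{n+1}$ be the union of a non-empty finite family $\{\sigma_a\}_{a\in A}$ of polyhedra. Assume the following.
\begin{enumerate}[(1)]
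\item Each $\sigma_a$ is invariant under $\R\one$ and has codimension at most $k$.
\item The set $Z$ satisfies the maximum principle.
\item There is a constant $R>0$ such that, whenever $p\in Z$ and $p_j<H(p)-R$, we have $p+te_j\in Z$ for all sufficiently small $|t|$.
\end{enumerate}
\end{situation}

Condition (3) is the transversality condition. It says that close to the $j$th boundary divisor, the set $Z$ runs straight towards that divisor.

\begin{proposition}\label{prop:retract}
Let $X$ be a tropical variety of dimension $m$ in $\TP^n$, and let $k=n-m$. There is a set $Z$ as in Situation~\ref{sit:transverse}, together with continuous maps
\[
X\longrightarrow Z/\R\one\longrightarrow X
\]
whose composition is homotopic to the identity.
\end{proposition}

\subsection{Construction}
In algebraic geometry one achieves transversality by a general linear change of coordinates close to the identity. We imitate this using modifications.

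We recall these from \cite{Mik06} and \cite[Section 3]{AR}. Let $Y\subset\R^r$ be a tropical variety and $f$ a tropical polynomial. The \emph{modification} of $Y$ along $f$ is a tropical variety in $\R^r\times\R$, of the same dimension as $Y$, with support
\[
\{(x,f(x)):x\in Y\}\ \cup\ \{(x,y):x\in f\cdot Y,\ y\leq f(x)\}.
\]
Here $f\cdot Y\subset Y$ is the divisor of $f$. Its formation is local and commutes with translations, and it is empty on any open set where $f$ is affine.

\begin{construction}\label{cons:Z}
Fix $R>0$ and define
\[
\psi_j(x)=\max\{x_j,\ H(x)-R\},\qquad \psi=(\psi_0,\dots,\psi_n).
\]
This gives a continuous map $\psi\colon\TP^n\to\R^{n+1}/\R\one$.

Write $X$ as a finite union of closures of sets $Y/\R\one$, where each $Y\subset\R^S$ is a tropical variety of dimension $m+1$ invariant under $\R\one$. We regard $\R^S$ as a subset of $\T^{n+1}$. Modify $Y$ successively along $\psi_0,\dots,\psi_n$, each regarded as a function of $x\in\R^S$ alone. The result is a tropical variety $M_Y\subset\R^S\times\R^{n+1}$ of dimension $m+1$, with coordinates $(x,y)$. Let $\rho$ be the projection to $\R^{n+1}$ and set
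\[
Z=\bigcup_Y\rho(M_Y).
\]
\end{construction}

The following properties of $M_Y$ come directly from the description of a modification.
\begin{enumerate}[(a)]
\item It contains the graph of $\psi$ over $Y$, and it is invariant under $\R(\one,\one)$.
\item If $(x,y)\in M_Y$ then $x\in Y$ and $y_j\leq\psi_j(x)$. Equality holds if $\psi_j$ is affine near $x$.
\item If $(x,y)\in M_Y$ and $y_j<\psi_j(x)$, then near $(x,y)$ the variety $M_Y$ is invariant under translation in the coordinate $y_j$.
\end{enumerate}
Property (c) holds immediately after the modification along $\psi_j$. It survives the later modifications because the later functions do not involve $y_j$.

\subsection{Verifying the construction}

\begin{proof}[Proof of Proposition~\ref{prop:retract}]
Let $(x,y)\in M_Y$. By (b), for each $j$ we have
\begin{equation}\label{eq:close}
\text{either}\quad y_j=x_j>H(x)-R,\qquad\text{or}\quad x_j,y_j\leq H(x)-R.
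\end{equation}
In particular $H(y)=H(x)$.

We check the conditions of Situation~\ref{sit:transverse}. On the fibre of $M_Y$ over $y$, every coordinate of $x$ is at most $H(y)$. So by Lemma~\ref{lem:pure}, the set $Z$ is a finite union of polyhedra of dimension $m+1$. By (a) we may add $\R\one$ to each of them, which gives (1). Condition (2) follows from Lemmas~\ref{lem:max} and~\ref{lem:closure}. If $y_j<H(y)-R$ then $y_j<\psi_j(x)$, so (3) follows from (c).

The set $Z$ is closed and contains each $\psi(Y)$. By continuity $\psi$ maps $X$ into $Z/\R\one$. Now view $\TP^n$ as a simplex, and fix a retraction $\pi\colon U\to X$ from a neighbourhood of $X$. Two points related by \eqref{eq:close} are at distance $O(e^{-R})$ in the simplex, with a constant depending only on $n$. This also applies to $x$ and $\psi(x)$ for any $x\in\TP^n$. For $R$ large it follows that $U$ contains $Z/\R\one$, and contains the segment from $x$ to $\psi(x)$ for every $x\in X$. Applying $\pi$ to these segments gives a homotopy from the identity of $X$ to $\pi\circ\psi$.
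\end{proof}

\section{Nerves of convex functions}\label{sec:nerve}

This section contains the topological input. It involves no tropical geometry.

\subsection{Critical sets}
Let $\Delta$ be a compact convex subset of a Euclidean space. Let $\{\varphi_a\}_{a\in A}$ be a finite family of continuous convex functions $\Delta\to\R_{\geq0}$, at least one of which has a zero. Set $\varphi=\min_a\varphi_a$. Let $K$ be the nerve of the zero sets, so a non-empty subset $I\subset A$ is a simplex of $K$ if the functions $\varphi_a$ for $a\in I$ have a common zero.

\begin{definition}\label{def:critical}
A non-empty subset $I\subset A$ is \emph{critical} if there is a point $x\in\Delta$ such that
\begin{enumerate}[(1)]
\item the function $\max_{a\in I}\varphi_a$ attains its minimum over $\Delta$ at $x$, and
\item $\varphi_a(x)=\varphi(x)>0$ for all $a\in I$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:nerve}
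If every critical set has more than $s$ elements, then $K$ is $(s-2)$-connected.
\end{proposition}

\begin{proof}
We build the full simplex on $A$ from $K$.

\smallskip\noindent\textbf{Step I. Perturbation.}
For $\eta>0$ set $\varphi_a^\eta(x)=\varphi_a(x)+\eta|x|^2$. For non-empty $I\subset A$ the function $\max_{a\in I}\varphi_a^\eta$ is strictly convex. It attains its minimum $r(I)$ at a unique point $x_I$. If $I\subset J$ then $r(I)\leq r(J)$, and in the case of equality $x_I=x_J$.

We take $\eta$ small enough that two conditions hold. The first is that $r(I)<r(J)$ whenever $I\in K$ and $J\notin K$. The second is that no $I\notin K$ with $|I|\leq s$ satisfies
\begin{equation}\label{eq:nearest}
\varphi_a(x_I)=\varphi(x_I)\quad\text{for all }a\in I.
\end{equation}
To see that the second can be arranged, suppose that some $I\notin K$ satisfies \eqref{eq:nearest} along a sequence $\eta\to0$. Any limit point of the $x_I$ then shows that $I$ is critical.

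\smallskip\noindent\textbf{Step II. Adding simplices.}
Partition the simplices outside $K$ into classes
\[
F_{t,x}=\{I: r(I)=t,\ x_I=x\},
\]
and add these classes one at a time, in order of non-decreasing $t$. A face of a member of $F_{t,x}$ either lies in $F_{t,x}$ or has a smaller value of $r$. So we have a simplicial complex at every stage. There are two cases.

Suppose first that $\varphi_b^\eta(x)<t$ for some $b\in A$. For $I$ not containing $b$, we claim that $I\in F_{t,x}$ if and only if $I\cup\{b\}\in F_{t,x}$. Indeed, in either case the maxima over $I$ and over $I\cup\{b\}$ agree near $x$, and a local minimum of a convex function is a global minimum. So $F_{t,x}$ is a disjoint union of pairs $\{I,I\cup\{b\}\}$. Removing these pairs in order of decreasing size is a sequence of elementary collapses. Adding $F_{t,x}$ therefore does not change the homotopy type.

Suppose instead that $\varphi_b^\eta(x)\geq t$ for all $b$. Then every $I\in F_{t,x}$ satisfies \eqref{eq:nearest}, and so has more than $s$ elements. Adding $F_{t,x}$ attaches cells of dimension at least $s$.

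It follows that the inclusion of $K$ into the full simplex induces a bijection on $\pi_j$ for $j\leq s-2$. The full simplex is contractible.
\end{proof}

\section{Connectivity}\label{sec:conn}

The goal of this section is the following theorem.

\subsection{Statement}

\begin{theorem}\label{thm:transverse}
In Situation~\ref{sit:transverse}, let $s\geq 1$ satisfy $sk\leq n$. Then $Z/\R\one$ is $(s-2)$-connected.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $s=\lfloor n/k\rfloor=\lfloor m/k\rfloor+1$. By Proposition~\ref{prop:retract} and Theorem~\ref{thm:transverse}, the identity of $X$ factors up to homotopy through an $(s-2)$-connected space. So $X$ is $(s-2)$-connected.
\end{proof}

For the rest of the section we work in Situation~\ref{sit:transverse}, with $sk\leq n$. Give $\R^{n+1}$ its standard inner product, and set
\[
N_a=(\dir\sigma_a)^\perp,\qquad N_I=\sum_{a\in I}N_a .
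\]
Each $N_a$ has dimension at most $k$ and is orthogonal to $\one$. For a vector $\nu$ we write $\nu^{\circ2}$ for the vector whose coordinates are the squares of those of $\nu$.

\subsection{Choosing a slice}\label{sec:slice}
We will identify $\R^{n+1}/\R\one$ with a hyperplane $q^\perp$. The inequality $sk\leq n$ is used only in the choice of $q$.

\begin{definition}
A non-empty subset $J\subset A$ is a \emph{bottleneck} if there is a point $x\in\R^{n+1}$ with the following property. For $a\in J$ let $\nu_a\in N_a$ be the difference between $x$ and its orthogonal projection to $\aff\sigma_a$. Then the vectors $\nu_a$ all have the same non-zero length, and $\sum_{a\in J}\lambda_a\nu_a=0$ for some positive numbers $\lambda_a$.
\end{definition}

\begin{lemma}\label{lem:unique}
The vectors $\nu_a$ of a bottleneck $J$ do not depend on the choice of $x$.
\end{lemma}

\begin{proof}
Let $x$ and $x'$ be two choices, labelled so that the common length for $x'$ is at most the common length for $x$. Let $\lambda_a$ be coefficients for $x$. The convex quadratic function
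\[
f=\sum_{a\in J}\lambda_a\dist(\,\cdot\,,\aff\sigma_a)^2
\]
has zero gradient at $x$, and $f(x')\leq f(x)$. So $x'-x$ lies in the kernel of its Hessian, which is $\bigcap_{a\in J}\dir\sigma_a$. Translating $x$ by such a vector does not change any $\nu_a$.
\end{proof}

For a bottleneck $J$ and a set $I$ with $J\subset I\subset A$, define an affine subspace of $\R^{n+1}$ by
\[
E_{I,J}=\Bigl\{\ \sum_{a\in J}\lambda_a\frac{\nu_a^{\circ2}}{|\nu_a|^2}\ :\ \lambda\in\R^J,\ \sum_{a\in J}\lambda_a=1,\ \sum_{a\in J}\lambda_a\nu_a=0\ \Bigr\}+N_I .
\]

\begin{lemma}\label{lem:dim}
The dimension of $E_{I,J}$ is at most $|I|k-1$.
\end{lemma}

\begin{proof}
Let $r$ be the dimension of the space of linear relations among the vectors $\nu_a$, $a\in J$. The vectors $\lambda$ in the definition form an affine space of dimension $r-1$. The $\nu_a$ are non-zero, so the map $\lambda\mapsto(\lambda_a\nu_a)_a$ embeds the space of relations in the kernel of $\bigoplus_{a\in I}N_a\to N_I$. Hence $\dim N_I\leq|I|k-r$.
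\end{proof}

The set of $q\in\R^{n+1}$ with positive coordinates summing to one has dimension $n$. By Lemma~\ref{lem:unique} there are finitely many spaces $E_{I,J}$. By Lemma~\ref{lem:dim}, those with $|I|\leq s$ have dimension at most $n-1$. We can therefore fix $q$ such that
\begin{equation}\label{eq:q}
q_j>0\ \text{ for all }j,\qquad \sum_jq_j=1,\qquad q\notin E_{I,J}\ \text{ whenever }|I|\leq s .
\end{equation}

\subsection{A weighted distance}
For $\eps>0$ consider the simplex
\[
\Delta_\eps=\{x\in q^\perp:\eps x_j\leq\tfrac12\text{ for all }j\}.
\]
These simplices exhaust $q^\perp$ as $\eps\to0$. On $\Delta_\eps$ we have bounds independent of $\eps$,
\begin{equation}\label{eq:weights}
\frac12\leq1-\eps x_j\leq1+\frac1{2q_j}.
\end{equation}
On the open set where $\eps x_j<1$ for all $j$, define
\[
Q(x,p)=\sum_{j=0}^n\frac{(x_j-p_j)^2}{1-\eps x_j},
\qquad
\varphi_a(x)=\min_{p\in\sigma_a}Q(x,p).
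\]
The function $(u,w)\mapsto u^2/w$ is convex for $w>0$. So $Q$ is jointly convex in $x$ and $p$, and hence $\varphi_a$ is convex. It vanishes exactly on $\sigma_a$.

For fixed $x$, the function $Q(x,\cdot)$ is a positive definite quadratic function of $p$. The minimum is therefore attained at a unique point $p_a\in\sigma_a$, which depends continuously on $x$. It follows that $\varphi_a$ is differentiable, and that its gradient is the $x$-gradient of $Q$ at $(x,p_a)$. Explicitly,
\begin{equation}\label{eq:gradient}
\nabla\varphi_a(x)=2\nu_a+\eps\,\nu_a^{\circ2},
\qquad\text{where}\quad
\nu_{a,j}=\frac{x_j-p_{a,j}}{1-\eps x_j}.
\end{equation}

\begin{lemma}\label{lem:normal}
Let $x\in\Delta_\eps$ and suppose that $\varphi_a(x)=\min_b\varphi_b(x)$. Then $\nu_a\in N_a$. Moreover $\nu_{a,j}=0$ whenever $p_{a,j}<H(p_a)-R$.
\end{lemma}

\begin{proof}
The point $p_a$ minimises $Q(x,\cdot)$ over the whole of $Z$, and the gradient of $Q(x,\cdot)$ at $p_a$ is $-2\nu_a$. So $\langle\nu_a,p-p_a\rangle\leq0$ for every point $p$ of every $\sigma_b$ containing $p_a$. Thus $\langle\nu_a,\cdot\rangle$ has a local maximum on $Z$ at $p_a$, and by the maximum principle it is constant on $Z$ near $p_a$. This gives the first claim. The second follows from condition (3) of Situation~\ref{sit:transverse}.
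\end{proof}

\subsection{There are no small critical sets}

\begin{proposition}\label{prop:nocritical}
For all sufficiently small $\eps$, every critical set for the functions $\varphi_a$ on $\Delta_\eps$ has more than $s$ elements.
\end{proposition}

\begin{proof}
Otherwise one set $I$ with $|I|\leq s$ is critical along a sequence $\eps\to0$. For each $\eps$ in the sequence, let $x\in\Delta_\eps$ be as in Definition~\ref{def:critical}, and let $t>0$ be the common value of $\varphi_a(x)$ for $a\in I$. Lemma~\ref{lem:normal} applies to every $a\in I$.

The point $x$ minimises a maximum of differentiable convex functions over a polytope. So there are multipliers $\lambda_a\geq0$ summing to one, $\kappa\in\R$ and $\mu\in\R_{\geq0}^{n+1}$ such that
\begin{equation}\label{eq:KKT}
\sum_{a\in I}\lambda_a\bigl(2\nu_a+\eps\,\nu_a^{\circ2}\bigr)=\kappa q-\mu ,
\end{equation}
and $\mu_j=0$ unless $\eps x_j=\frac12$. Take the inner product with $\one$. Each $\nu_a$ is non-zero and orthogonal to $\one$, so
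\begin{equation}\label{eq:kappa}
\kappa=\eps\sum_{a\in I}\lambda_a|\nu_a|^2+\sum_j\mu_j>0 .
\end{equation}

\smallskip\noindent\textbf{Step I. The point $x$ stays bounded.}
Since $0\in\Delta_\eps$, we have
\[
t\leq\max_{a\in I}\varphi_a(0)=\max_{a\in I}\dist(0,\sigma_a)^2 .
\]
Together with \eqref{eq:weights}, this gives $|x-p_a|\leq C$ for all $a\in I$, where $C$ is independent of $\eps$.

Consider a coordinate $j$. If $\eps x_j=\frac12$ then $x_j=H(x)$. Otherwise the $j$th coordinate of \eqref{eq:KKT} is $\kappa q_j\neq0$, and so $\nu_{a,j}\neq0$ for some $a\in I$. Lemma~\ref{lem:normal} then gives $p_{a,j}\geq H(p_a)-R$. In both cases
\[
x_j\geq H(x)-R-2C .
\]
So the coordinates of $x$ differ from one another by at most $R+2C$. Their average with weights $q_j$ is zero, and hence $x$ is bounded independently of $\eps$.

\smallskip\noindent\textbf{Step II. Passing to the limit.}
By Step I we have $\mu=0$ for small $\eps$. Equations \eqref{eq:KKT} and \eqref{eq:kappa} then give
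\begin{equation}\label{eq:rescaled}
\Bigl(\sum_{a\in I}\lambda_a|\nu_a|^2\Bigr)q-\sum_{a\in I}\lambda_a\nu_a^{\circ2}
=\frac2\eps\sum_{a\in I}\lambda_a\nu_a\ \in\ N_I .
\end{equation}
Pass to a subsequence along which $x$, $t$, $p_a$, $\nu_a$ and $\lambda_a$ converge, and denote the limits by bars. Then $\bar p_a\in\sigma_a$ and $\bar\nu_a=\bar x-\bar p_a\in N_a$. So $\bar p_a$ is the orthogonal projection of $\bar x$ to $\aff\sigma_a$. Moreover $|\bar\nu_a|^2=\bar t$ for all $a\in I$.

We claim that $\bar t>0$. If not, then $\bar x$ lies in $\sigma_a$ for every $a\in I$. For small $\eps$ it also lies in $\Delta_\eps$, which contradicts $t>0$.

The left side of \eqref{eq:rescaled} is bounded, so $\sum_a\bar\lambda_a\bar\nu_a=0$. Therefore $J=\{a\in I:\bar\lambda_a>0\}$ is a bottleneck. Taking the limit in \eqref{eq:rescaled} and dividing by $\bar t$ gives
\[
q-\sum_{a\in J}\bar\lambda_a\frac{\bar\nu_a^{\circ2}}{|\bar\nu_a|^2}\in N_I .
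\]
Thus $q\in E_{I,J}$, which contradicts \eqref{eq:q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transverse}]
The space $Z/\R\one$ is homeomorphic to $Z\cap q^\perp$, which is covered by the polyhedra $\sigma_a\cap q^\perp$. So it is homotopy equivalent to the nerve of this cover. For small $\eps$, every non-empty intersection of these polyhedra meets $\Delta_\eps$. The nerve is then the nerve $K$ of the zero sets of the $\varphi_a$ on $\Delta_\eps$. Now apply Propositions~\ref{prop:nocritical} and~\ref{prop:nerve}.
\end{proof}

\section{Examples}\label{sec:examples}

This section contains the two constructions announced in the introduction.

\subsection{Arrangements of linear spaces}
For a non-empty set $B\subset\{0,\dots,n\}$ and a point $x\in\T^{n+1}$, consider the tropical polynomial in one variable
\[
P_{B,x}(a)=\max_{i\in B}\,(x_i+ia).
\]
We call $a\in\R$ a \emph{root} if the maximum is attained at least twice or is $-\infty$. If $P_{B,x}$ is not identically $-\infty$, then its roots are the corners of a convex piecewise linear function with slopes in $B$. So it has at most $|B|-1$ roots. Conversely, any $|B|-1$ distinct real numbers are the roots of such a polynomial with finite coefficients.

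\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $n=m+k$. The inequalities $\lfloor m/k\rfloor\leq j\leq m$ give
\[
(j+2)+(k-1)\leq n+1\leq k(j+2).
\]
So we can partition $\{0,\dots,n\}$ into $k$ non-empty blocks $B_1,\dots,B_k$, the largest of which has exactly $j+2$ elements. For $a\in\R$ define
\[
L_a=\{x\in\TP^n: a\text{ is a root of each of }P_{B_1,x},\dots,P_{B_k,x}\}.
\]
The preimage of $L_a$ in $\T^{n+1}$, together with the point $(-\infty,\dots,-\infty)$, is a product of $k$ tropical hyperplanes in disjoint sets of variables. So $L_a$ is a tropical linear space of dimension $m$, and has degree one. It lies in the boundary of $\TP^n$ if some block is a singleton. The union $X=L_1\cup\dots\cup L_d$ is a tropical variety of dimension $m$ and degree $d$.

A point lies on $r$ of these linear spaces precisely when its $k$ polynomials all have the $r$ corresponding roots. At least one of these polynomials is not identically $-\infty$, so $r\leq j+1$. Conversely, if $r\leq j+1$, we find such a point by using a largest block and setting all other coordinates equal to $-\infty$. So the nerve of the cover $\{L_a\}$ is the $j$-skeleton of a simplex with $d$ vertices. This is homotopy equivalent to a wedge of $\binom{d-1}{j+1}$ spheres of dimension $j$.

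It remains to check that the non-empty intersections are contractible. Represent points of $\TP^n$ by vectors with $H=0$. If $x$ and $p$ lie in $L_a$, then so does the coordinatewise maximum
\[
\max\{x+\log(1-t)\one,\ p+\log(t)\one\},\qquad 0\leq t\leq1 .
\]
This homotopy contracts any intersection of the $L_a$ to any one of its points $p$.
\end{proof}

\subsection{Non-singular cubics}
We work in $\R^{n+1}/\R\one$ with the lattice $\Z^{n+1}/\Z\one$. The curves below are non-singular in the following strong sense.
\begin{enumerate}[(1)]
\item Every edge has weight one.
\item Every vertex is trivalent, and two of its primitive edge directions extend to a basis of the lattice.
\item Every unbounded edge has direction $-e_i$ for some $i$, and distinct unbounded edges have distinct limit points in $\TP^n$.
\end{enumerate}
The degree of such a curve is the number of its unbounded edges in any one direction $-e_i$.

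\begin{proof}[Proof of Theorem~\ref{thm:C}]
We construct a tree, and then replace $n-1$ of its vertices by triangles.

\smallskip\noindent\textbf{Step I. A balanced tree.}
Form a word in the letters $0,\dots,n$ by concatenating
\[
(1,0,0,0,\hat1),\qquad (i,\,i-1,\,\hat\imath)\ \text{ for }i=2,\dots,n-1,\qquad (n,n,n,n-1).
\]
The hats only mark positions. Each letter occurs three times, so the word has length $\ell=3(n+1)$. It is unchanged if we reverse it and replace each letter $i$ by $n-i$. Write $a_1,\dots,a_\ell$ for its letters and set $c_t=e_{a_1}+\dots+e_{a_t}$. Note that $c_\ell=3\cdot\one=0$.

Take a path with vertices $v_2,\dots,v_{\ell-1}$ and edge vectors $v_{t+1}-v_t=c_t$. At each $v_t$ attach a ray with direction $-e_{a_t}$. Attach a further ray with direction $-e_1$ at $v_2$, and one with direction $-e_{n-1}$ at $v_{\ell-1}$. The outgoing vectors at $v_t$ are then $-c_{t-1}$, $-e_{a_t}$ and $c_t$, and these sum to zero.

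\smallskip\noindent\textbf{Step II. The tree is embedded.}
The function $f=x_0-x_n$ is strictly increasing along the path. It is constant on each ray of direction $-e_i$ with $0<i<n$, and each vertex carries at most one such ray. The remaining rays have direction $-e_0$ or $-e_n$.

The three rays of direction $-e_0$ start at $v_2,v_3,v_4$, and $f$ decreases along them. The rest of the tree meets $\{f\leq f(v_4)\}$ in a single arc, consisting of the ray of direction $-e_1$ at $v_2$ and the first two edges of the path. The function $x_1-x_n$ is strictly monotone on this arc and constant on each of the three rays. So these rays meet the rest of the tree only at their initial points, and their limit points are distinct. The rays of direction $-e_n$ are handled by symmetry. Thus the tree is embedded and satisfies (3).

\smallskip\noindent\textbf{Step III. Unmarked vertices.}
The vectors $e_{a_t}$ and $c_{t-1}$ extend to a lattice basis provided that two coordinates of $c_{t-1}$, both with index different from $a_t$, differ by one. The following table gives such coordinates at every unmarked vertex.
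\begin{center}
\begin{tabular}{l|c|c}
letter $a_t$ & indices & values\\\hline
any occurrence of $0$ & $1,\ n$ & $1,\ 0$\\
first occurrence of $i$, for $2\leq i\leq n-1$ & $0,\ i-1$ & $3,\ 2$\\
last occurrence of $i$, for $1\leq i\leq n-2$ & $i+1,\ n$ & $1,\ 0$\\
any occurrence of $n$ & $0,\ n-1$ & $3,\ 2$
\end{tabular}
\end{center}
So the unmarked vertices satisfy (2). Every edge of the path has an unmarked endpoint, so its edge vector is primitive and (1) holds.

\smallskip\noindent\textbf{Step IV. Marked vertices.}
Let $v$ be the vertex marked $\hat\imath$, and set $u=e_0+\dots+e_{i-1}$. The pair $(u,e_i)$ extends to a lattice basis. In these coordinates the outgoing vectors at $v$ are $(-3,-1)$, $(0,-1)$ and $(3,2)$. Fix a small $\delta>0$. Delete the segments from $v$ to the three points
\[
v+\delta(-3,-1),\qquad v+\delta(0,-1),\qquad v+\delta(3,2),
\]
and insert the boundary of the triangle with these vertices. The outgoing primitive vectors at the new vertices are, respectively,
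\[
\{(-3,-1),(1,0),(2,1)\},\quad \{(0,-1),(-1,0),(1,1)\},\quad \{(3,2),(-1,-1),(-2,-1)\}.
\]
Each triple sums to zero and contains a basis of $\Z^2$.

The resulting curve is balanced and satisfies (1), (2) and (3). It has three unbounded edges in each direction $-e_i$, so its degree is three. It has one independent cycle for each of the $n-1$ marked vertices.
\end{proof}

\end{document}
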